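\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\e{\mathrm{e}}
\newcommand\qi{\mathsf{i}}
\newcommand\qj{\mathsf{j}}
\newcommand\qk{\mathsf{k}}
\newcommand\ket[1]{|#1\rangle}

\begin{document}
\title{Which Gauge Invariants Make Bands Stick?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gauge invariants of Fourier-space crystallography form a homology group
$H_1(G,L)$. Some of them cause extinctions, and some force energy bands to
touch. We determine, in every dimension, exactly which invariants prevent a
single band from being isolated. The answer comes from a sum rule relating
each invariant to the number of bands and their Chern numbers. For lattices
of any rank in three-dimensional space, every non-zero invariant makes the
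(superspace) bands stick. In four dimensions this fails: we exhibit a
non-symmorphic space group with no extinctions and a single isolated band.
A finite group is the point group of such an exception if and only if its
Sylow $2$-subgroups are neither cyclic nor dihedral.
\end{abstract}

\maketitle

\section{Introduction}

Two of the 157 non-symmorphic space groups in three dimensions have no
systematic extinctions. K\"onig and Mermin showed that the non-symmorphic
character of these two

\begin{quote}
finds its physical expression not in a characteristic absence of Bragg
peaks, but in a characteristic presence of electronic level
degeneracies. \cite{KM99}
\end{quote}

Does non-symmorphic symmetry always find such an expression? Rabson,
Huesman, and Fisher \cite{RHF}, building on \cite{RF,FR}, list all the
gauge invariants of a point group $G$ and lattice $L$ as the elements of a
finite group $H_1(G,L)$. A space group is symmorphic exactly when its phase
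function vanishes on this group. They give physical meaning to two kinds of
invariant: the first causes extinctions, and the second causes degeneracy
at a symmetric wavevector. They also report a third kind that does neither.

For periodic crystals in two and three dimensions, much more is now known.
Michel and Zak \cite{MZ} studied the connectivity of bands. Parameswaran,
Turner, Arovas, and Vishwanath \cite{PTAV} argued by flux threading that
the filling of a trivial insulator is a multiple of the ``non-symmorphic
rank,'' which is the order of the cohomology class of the phase function.
Watanabe, Po, Zaletel, and Vishwanath \cite{WPZV} found the allowed
fillings of time-reversal-symmetric band insulators for all 230 space
groups. Freed and Moore \cite{FM} described bands as twisted equivariant
vector bundles, and Gomi \cite{Gomi} calculated the twists in two
dimensions. We know of no criterion for sticking that covers all space
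groups.

We give one here. Call $r\ge1$ a \emph{band number} of a space group if a
group of $r$ bands can be isolated from all others, and say that the bands
\emph{stick} if $1$ is not a band number. To each $G$-invariant,
integer-valued, alternating form $\omega$ on $L$ we attach an explicit
phase function $\theta^\omega$ with values $0$ and $\frac12$. Let
\begin{equation}\label{K}
K=\{z\in H_1(G,L) : \theta^\omega(z)=0\text{ for all such }\omega\}.
\end{equation}
We prove four assertions about a space group with phase function $\Phi$.

\begin{enumerate}
\item[(A)] If $r$ isolated bands have Chern form $\omega$, then
$r\,\Phi(z)=\theta^\omega(z)$ for every $z\in H_1(G,L)$.

\item[(B)] A single band can be isolated if and only if $\Phi$ vanishes on
$K$. More generally, let $N$ be the order of the restriction of $\Phi$ to
$K$. Then $N$ divides every band number, and every prime that divides all
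band numbers divides $N$.

\item[(C)] If $L\subset\R^3$ and $G\subset O(3)$, then $K=H_1(G,L)$,
whatever the rank of $L$. In four dimensions there is a periodic,
non-symmorphic space group with no extinctions whose bands do not stick.

\item[(D)] Let $G$ be a finite group. Every non-symmorphic space group with
point group isomorphic to $G$ makes its bands stick if and only if the
Sylow $2$-subgroups of $G$ are cyclic or dihedral.\footnote{We count
$\Z_2\times\Z_2$ as dihedral.}
\end{enumerate}

Thus $K$ does for band sticking what $H_1(G,L)$ does for symmorphy. For
non-interacting particles, the rule of \cite{PTAV} extends to the
superspace group of every three-dimensional quasicrystal, including those
detected only by invariants of neither earlier kind. It does not extend to
four-dimensional crystals. At the end we also answer, in the negative, the
closing question of \cite{RHF}.

Several ingredients are borrowed. Taking a determinant is the usual way to
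show that the order of a twist divides the rank of a twisted bundle. The
class of $\theta^\omega$ is a form of the Charlap--Vasquez differential
\cite{CV} and of the Poonen--Stoll class of a polarization \cite{PS}; a
related twist, for magnetic flux in direct space, appears in \cite{CZ}.
The cyclic case of (D) parallels Atiyah's theorem that an automorphism of a
Riemann surface fixes a spin structure \cite{Atiyah}. Two of our lattices
were suggested by surfaces with no invariant spin structure (see
\cite{KS,BD}), namely the Bolza and Fricke--Macbeath curves. The proofs
below do not depend on these connections.

\subsection{Phase Functions and Bloch Bands}\label{setup}
Let the finite group $G$ act faithfully on a reciprocal lattice $L$ of rank
$n$. Write $W=L\otimes\R$, with a $G$-invariant inner product, and
$\hat L=\operatorname{Hom}(L,\R/\Z)$. For a periodic crystal, $W$ is
Fourier space and $\hat L$ is the unit cell. For a quasiperiodic one, $W$
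is Fourier superspace, and the bands we discuss are those of the periodic
crystal in superspace. We abbreviate $\exp(2\pi ix)$ to $\e(x)$.

A \emph{phase function} assigns $\Phi_g\in\hat L$ to each $g\in G$, subject
to
\begin{equation}\label{compat}
\Phi_{gh}(k)=\Phi_g(hk)+\Phi_h(k).
\end{equation}
Adding $\chi(gk-k)$, with $\chi\in\hat L$, is a gauge transformation, and
the gauge classes form the group $H^1(G,\hat L)$. A chain
$z=\sum_i k_i[g_i]$ is a \emph{cycle} if $\sum_i(g_ik_i-k_i)=0$; then
$\Phi(z)=\sum_i\Phi_{g_i}(k_i)$ is gauge invariant. The group $H_1(G,L)$
consists of cycles modulo the relations
\begin{equation}\label{homologous}
k[gh]\doteq(hk)[g]+k[h].
\end{equation}
We use the duality theorem \cite[Thm.~5.1]{FR}: the pairing $\Phi(z)$
identifies $H^1(G,\hat L)$ with the character group of $H_1(G,L)$. Both are
finite and are killed by $|G|$.

In Bloch theory, the space group is represented by unitary operators $V_k$
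($k\in L$) and $U_g$ ($g\in G$) on a Hilbert space, with
\begin{equation}\label{UV}
V_kV_l=V_{k+l},\qquad U_gU_h=\lambda(g,h)U_{gh},\qquad
V_{gk}U_g=\e(\Phi_g(k))\,U_gV_k .
\end{equation}
The constant phases $\lambda$ allow for spin. Our necessary conditions hold
for any $\lambda$, and our constructions all have $\lambda=1$. Replacing
$V_k$ by $\e(\chi(k))V_k$ performs a gauge transformation. The basic
example \cite{KM97,RF} is the plane-wave space $\ell^2(L)$, with
\begin{equation}\label{plane}
V_l\ket{k}=\ket{k-l},\qquad U_g\ket{k}=\e(\Phi_g(k))\ket{gk}.
\end{equation}

An \emph{isolated group of $r$ bands} is a norm-continuous family of
orthogonal projections $P(q)$ of rank $r$, for $q\in W$, such that
\begin{equation}\label{P}
P(q+k)=V_kP(q)V_k^{-1},\qquad P(gq)=U_gP(q)U_g^{-1}.
\end{equation}
If $r$ bands of a symmetric Schr\"odinger or tight-binding Hamiltonian
touch no other band, their spectral projections form such a family. We do
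not impose time reversal unless we say so.

\section{Invariants and Bands}

We first define $\theta^\omega$ and evaluate it on cycles. We then derive
the sum rule, construct a single band whenever the rule permits one, and
use duality to deduce (B).

\subsection{The Phase Function of an Alternating Form}
Let $\omega$ be an integer-valued alternating bilinear form on $L$. A
\emph{refinement} of $\omega$ is a function $Q\colon L\to\Z_2$ with
\begin{equation}\label{Q}
Q(k+l)=Q(k)+Q(l)+\omega(k,l)\pmod 2 .
\end{equation}
One always exists: given a basis $e_1,\dots,e_n$, take
\begin{equation}\label{Qbasis}
Q\Bigl(\sum_i x_ie_i\Bigr)=\sum_{i<j}\omega(e_i,e_j)\,x_ix_j .
\end{equation}
If $\omega$ is $G$-invariant, define
\begin{equation}\label{theta}
\theta^\omega_g(k)=\tfrac12\bigl(Q(gk)-Q(k)\bigr)\pmod 1 .
\end{equation}
This is linear in $k$, because $Q\circ g$ and $Q$ refine the same form, and
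it plainly satisfies \eqref{compat}. It need not be pure gauge, since $Q$
is not linear. Two refinements of $\omega$ do differ by a linear function,
so the gauge class of $\theta^\omega$ depends only on $\omega$. Refinements
add, so these classes form a subgroup $\Theta$ of $H^1(G,\hat L)$, and
$2\Theta=0$.

Let $z=\sum_ik_i[g_i]$ be a cycle, and put $c_i=g_ik_i-k_i$. By \eqref{Q},
we have, modulo two,
\begin{gather*}
Q(g_ik_i)-Q(k_i)=Q(c_i)+\omega(k_i,g_ik_i),\\
0=Q\Bigl(\sum_ic_i\Bigr)=\sum_iQ(c_i)+\sum_{i<j}\omega(c_i,c_j).
\end{gather*}
Eliminating $Q$ gives
\begin{equation}\label{area}
\theta^\omega(z)=\frac12\sum_i\omega(k_i,g_ik_i)
 +\frac12\sum_{i<j}\omega(c_i,c_j)\pmod 1 .
\end{equation}
This is an area, measured by $\omega$: that of the triangles
$(0,k_i,g_ik_i)$ together with the closed polygon whose sides are the
$c_i$. If $s^2=1$, invariance gives $\omega(k,sk)=\omega(sk,k)$, so
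\begin{equation}\label{invol}
\omega(k,sk)=0 .
\end{equation}
The invariant forms are the solutions of an integer linear system. Hence
\eqref{area} allows $K$ to be calculated by adding one step to the
algorithm of \cite[\S4.1]{RHF}.

\subsection{The Sum Rule}\label{sumrule}
Given any integer-valued alternating form $\omega$ with refinement $Q$,
extend $\omega$ bilinearly to $W$ and set
\begin{equation}\label{a}
a_k(q)=\tfrac12\omega(k,q)+\tfrac12Q(k)\pmod 1 .
\end{equation}
Equation \eqref{Q} says that
\begin{equation}\label{acocycle}
a_{k+l}(q)=a_k(q+l)+a_l(q)\pmod 1 .
\end{equation}
The functions $\e(a_k)$ therefore define a line bundle on the Brillouin
torus $W/L$. With a fixed sign convention, its first Chern class is
$\omega$ \cite[\S2]{Mumford}. Complex line bundles are classified
topologically by that class, so every line bundle on $W/L$ arises from
exactly one $\omega$.

Now let $P(q)$ be an isolated group of $r$ bands. The top exterior power of
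the range of $P(q)$ is a line bundle on $W$, and the $V_k$ make it descend
to $W/L$. Its class $\omega$ is the \emph{Chern form} of the bands; the
values $\omega(k,l)$ are their Chern numbers. By the preceding paragraph,
there is a continuous unit section $d(q)$, a Slater determinant of the $r$
states, with
\begin{equation}\label{d}
V_k\,d(q)=\e(a_k(q))\,d(q+k).
\end{equation}
Since $W$ is simply connected, there are also continuous real functions
$b_g$ with
\[
U_g\,d(q)=\e(b_g(q))\,d(gq).
\]

Apply the last relation of \eqref{UV} to $d(q)$. On the $r$th exterior
power its phase is $\e(r\Phi_g(k))$, so
\[
b_g(q+k)-b_g(q)=a_{gk}(gq)-a_k(q)-r\Phi_g(k)\pmod 1 .
\]
Write $\omega'(k,q)=\omega(gk,gq)-\omega(k,q)$. By continuity in $q$, there
are real constants $\beta_g(k)$ such that
\begin{align}
b_g(q+k)-b_g(q)&=\tfrac12\omega'(k,q)+\beta_g(k),\label{beta1}\\
\beta_g(k)&=\tfrac12\bigl(Q(gk)-Q(k)\bigr)-r\Phi_g(k)\pmod 1,\label{beta2}
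\end{align}
the first equation holding exactly. It gives
\[
b_g(q+k+l)-b_g(q+k)-b_g(q+l)+b_g(q)=\tfrac12\omega'(k,l).
\]
The left side is symmetric in $k$ and $l$, and the right side is
antisymmetric. Thus $\omega'=0$: the Chern form is $G$-invariant. Equation
\eqref{beta1} now shows that $\beta_g\colon L\to\R$ is linear.

The middle relation of \eqref{UV} says that $b_{gh}(q)-b_g(hq)-b_h(q)$ is
constant modulo one. Being continuous, it is constant. Comparing its values
at $q$ and $q+k$ gives
\[
\beta_{gh}(k)=\beta_g(hk)+\beta_h(k).
\]
This is an equation between real numbers, so we may average it over $g$.
With $\chi=|G|^{-1}\sum_g\beta_g$, we obtain $\beta_h(k)=-\chi(hk-k)$. Then
\eqref{beta2} becomes
\begin{equation}\label{rule}
r\,\Phi_h(k)=\theta^\omega_h(k)+\chi(hk-k)\pmod 1 .
\end{equation}
Evaluating on cycles proves (A).

Time reversal is antiunitary and reverses $q$ and $k$. It therefore takes
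\eqref{d} to an equation of the same form with $-\omega$ in place of
$\omega$. A time-reversal-symmetric group of bands thus has $\omega=0$, and
$r\Phi$ is pure gauge. With this extra symmetry, every non-symmorphic space
group in every dimension makes its bands stick.

\subsection{From a Form to a Band}\label{construct}
Conversely, suppose that $\Phi$ is gauge equivalent to $\theta^\omega$, and
choose the gauge in which they are equal. In the plane-wave space
\eqref{plane}, consider the Gaussian series
\begin{equation}\label{psi}
\psi(q)=\sum_{k\in L}\psi_k(q)\ket{k},\qquad
\psi_k(q)=\e(a_k(q))\exp\bigl(-|q+k|^2\bigr).
\end{equation}
It depends smoothly on $q$ and never vanishes. From \eqref{acocycle} and
\eqref{theta},
\[
\psi_{k+l}(q)=\e(a_l(q))\,\psi_k(q+l),\qquad
\psi_{gk}(gq)=\e(\theta^\omega_g(k))\,\psi_k(q).
\]
These equations say that
\[
V_l\psi(q)=\e(a_l(q))\,\psi(q+l),\qquad U_g\psi(q)=\psi(gq).
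\]
The projection $P(q)$ onto $\psi(q)$ therefore satisfies \eqref{P}. It is a
single isolated band with Chern form $\omega$.

Such a band also occurs in a tight-binding model of finite range. For $x$
in the unit cell $\hat L$, put $u_q(x)=\sum_k\psi_k(q)\,\e(x(k))$. On
functions of $x$, the operator $V_l$ is multiplication by $\e(-x(l))$, and
$U_g$ is composition with
\begin{equation}\label{affine}
x\mapsto x\circ g+\Phi_g .
\end{equation}
By \eqref{compat}, these maps define an action of $G$ on the cell. No $u_q$
is identically zero, and $W/L$ is compact. So there is a finite union $Y$
of orbits of \eqref{affine} on which no $u_q$ vanishes identically.

Place one $s$ orbital at each point of $Y$, and let $P_Y(q)$ be the
projection of $\C^Y$ onto the restriction of $u_q$. Then $-P_Y(q)$ is a
symmetric tight-binding Hamiltonian with one band at energy $-1$ and all
others at $0$. Its hopping amplitudes are Fourier coefficients of smooth
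functions, so they are absolutely summable. Discarding those beyond a large
enough distance preserves both the symmetry and the gap.

\subsection{Sticking Invariants as a Subgroup of Homology}\label{duality}
By definition \eqref{K}, $K$ is the annihilator of $\Theta$. Duality for
finite Abelian groups then makes $\Theta$ the annihilator of $K$. The
integer $N$ in (B) is therefore the least positive integer for which the
class of $N\Phi$ lies in $\Theta$.\footnote{Since $2\Theta=0$, the number
$N$ is either the non-symmorphic rank or half of it.}
By (A), it divides every band number. If $N=1$, then \S\ref{construct}
provides a single band.

It remains to take a prime $p$ not dividing $N$ and find a band number
prime to $p$. Let $G_p$ be a Sylow $p$-subgroup, and choose $m$ with
$mN\equiv1\pmod{|G_p|}$. On $G_p$, the function $\Phi$ is gauge equivalent
to $mN\Phi$, hence to some $\theta^\omega$. So there is a single band
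$P(q)$ with the symmetry of $G_p$.

The operators $\e(t)V_kU_g$ of \eqref{plane} form a group, in which those
with $g\in G_p$ form a subgroup of index $[G:G_p]$. Induce the
representation that carries $P(q)$ from this subgroup to the whole group.
On the summand belonging to a coset representative $g$, put the projection
$P(g^{-1}q)$. The direct sum of these projections satisfies \eqref{P} for
all of $G$. Its rank $[G:G_p]$ is prime to $p$, which completes the proof
of (B).

\section{Two Examples of Calculating Band Numbers}

The two earlier kinds of invariant vanish in both of the following
non-symmorphic examples. In the first the bands need not stick, and in the
second they must.

\subsection{The Quaternion Group on the Hurwitz Lattice}\label{Q8}
Identify $\R^4$ with the quaternions, with the Euclidean inner product
$\langle\ ,\ \rangle$. Let $L$ be the Hurwitz lattice, whose vectors have
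coordinates all in $\Z$ or all in $\Z+\frac12$. It has the basis
\[
1,\qquad \qi,\qquad \qj,\qquad b=\tfrac12(1-\qi+\qj+\qk).
\]
The group $Q_8=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$ acts by left multiplication.
Define
\begin{equation}\label{omegaQ8}
\omega(x,y)=\langle x(\qi+\qj),\,y\rangle .
\end{equation}
This form is alternating because $\qi+\qj$ is purely imaginary. It is
invariant because left multiplication by a unit is an isometry that
commutes with right multiplication. Multiplying the four basis vectors on
the right by $\qi+\qj$ gives
\[
\qi+\qj,\qquad -1+\qk,\qquad -1-\qk,\qquad \qj-\qk .
\]
Each has integral inner product with all of $L$, so $\omega$ is integer
valued.

Since $\qj b=b+\qi-1$, the chain $z=1[\qi]-b[\qj]$ is a cycle. Its vectors
$c_1$ and $c_2$ are opposite, so the second sum in \eqref{area} vanishes.
Moreover,
\[
\omega(1,\qi)=1,\qquad
\omega(b,\qj b)=\bigl\langle \qj-\qk,\ \tfrac12(-1+\qi+\qj+\qk)\bigr\rangle=0 .
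\]
Hence $\theta^\omega(z)=\frac12$, and the space group with
$\Phi=\theta^\omega$ is non-symmorphic. It has no extinctions, since only
the identity fixes a non-zero vector. Yet \eqref{psi} is a single isolated
band. This proves the second half of (C).

The space group has a short description in direct space. In our basis,
\eqref{Qbasis} gives $Q=x_1x_2+x_1x_3+x_3x_4$. The images of the basis
vectors are
\begin{align*}
\text{under }\qi&:\quad \qi,\quad -1,\quad -1+\qi-\qj+2b,\quad \qi-\qj+b;\\
\text{under }\qj&:\quad \qj,\quad 1-\qi+\qj-2b,\quad -1,\quad -1+\qi+b .
\end{align*}
In each row, $Q$ is odd only on the last entry. Thus
$\Phi_\qi(x)=\Phi_\qj(x)=\operatorname{Re}x$ modulo one. The lattice dual
to $L$ consists of the integer vectors with even coordinate sum. So the
space group consists of the maps $x\mapsto gx+t$, with $g\in Q_8$ and
$t\in\Z^4$, such that
\[
t_1+t_2+t_3+t_4\text{ is odd exactly when }g\in\{\pm\qi,\pm\qj\}.
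\]

\subsection{Comparison to Atomic Insulators}
An atomic insulator places orbitals on orbits of \eqref{affine}, so its
number of bands is a sum of orbit sizes. A fixed point of \eqref{affine}
exists exactly when $\Phi$ is pure gauge. In \S\ref{Q8}, where $G$ is a
$2$-group, every orbit therefore has even size. The single band is a
filling-enforced quantum band insulator in the sense of \cite{Po}, although
it carries no spin.

The discrepancy can be made exponentially large. Take the product of $m$
copies of the space group, in dimension $4m$. Every orbit now has size
divisible by $2^m$. The phase function is still of the form
$\theta^\omega$, with $\omega$ the sum of the $m$ forms, so one band can
still be isolated.

Adding the time-reversed band in a second copy of the Hilbert space gives a
two-band insulator. It is invariant under complex conjugation combined with
exchange of the copies, a time reversal whose square is $+1$. For $m\ge2$
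it has fewer bands than any atomic insulator. By contrast, for all 230
three-dimensional groups, time-reversal-symmetric insulators without
spin-orbit coupling have only the atomic fillings \cite{WPZV}.

\subsection{The Point Group \emph{422} on a Lattice of Rank Five}
Let $G$ be generated by the rotations
\[
f(x_1,x_2,x_3)=(-x_2,x_1,x_3),\qquad s(x_1,x_2,x_3)=(x_1,-x_2,-x_3).
\]
Fix an irrational number $\xi$, and let $L\subset\R^3$ be generated by the
orbits of $a=(1,0,1)$ and $b=(\xi,\xi,1)$. Every lattice vector has the
form
\[
k=(m_1+\xi p_1,\ m_2+\xi p_2,\ k_3),\qquad k_3\equiv m_1+m_2+p_1\pmod 2,
\]
with integers $m_i$, $p_i$, $k_3$, because the generators do. In
particular, $k_3$ is even on the four-fold axis.

For $g=f^j$ or $g=sf^j$, put $\Psi_g(k)=jk_3/4$. Since $s$ reverses $k_3$
and inverts $f$, this satisfies \eqref{compat}. Take $\Phi=2\Psi$. With
$t=sf^{-1}$, we have $sa-a=tb-b=(0,0,-2)$. So $z=a[s]-b[t]$ is a cycle, and
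$\Phi(z)=\frac12$.

There are no extinctions. A vector fixed by $f^{\pm1}$ has $k_3$ even, a
vector fixed by $sf^j$ has $k_3=0$, and $\Phi_{f^2}=0$.

Nor does any little group force a degeneracy. The factor system at $q$ is
$\e(-\Phi_g(q-hq))$ \cite[\S3]{RF}, which is the square of the factor
system of $\Psi$. Every subgroup of $G$ has Schur multiplier of order at
most two, so this square is trivial in cohomology at every $q$.

Nevertheless every band number is even. Indeed, $z\in K$ by the first half
of (C), which we prove next.

\section{Generalizing the Calculation}

\subsection{Three Dimensions, Any Rank}\label{vanish}
Let $G_2$ be a Sylow $2$-subgroup of $G$. Restriction to $G_2$ is injective
on the $2$-primary part of cohomology \cite[\S III.10]{Brown}, and
$2\Theta=0$. To show that $\Theta=0$, or equivalently that $K=H_1(G,L)$, it
therefore suffices to show that each $\theta^\omega$ vanishes on the cycles
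of $G_2$. By \eqref{homologous}, every such cycle is homologous to
$\sum_ik_i[g_i]$, where the $g_i$ are any chosen generators of $G_2$.

If $G_2$ is cyclic, the cycle is $k[g]$ with $gk=k$, and \eqref{area}
vanishes. If $G_2$ is dihedral, choose two involutions as generators. The
first sum in \eqref{area} vanishes by \eqref{invol}, and the second
vanishes because $c_2=-c_1$. Thus $\Theta=0$ whenever $G_2$ is cyclic or
dihedral, for every lattice. Together with (B), this proves the ``if'' half
of (D).

Now let $L\subset\R^3$ and $G\subset O(3)$. If $-1\notin G_2$, then
$g\mapsto(\det g)g$ embeds $G_2$ in $SO(3)$, so $G_2$ is cyclic or
dihedral. The group $G_2=\{\pm1\}$ is cyclic as well.

In the remaining case, $G_2$ is the product of $\{\pm1\}$ with a
non-trivial cyclic or dihedral $2$-group of rotations. The latter preserves
an axis and contains the half-turn about it. So $G_2$ contains the mirror
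$m$ perpendicular to that axis, and $G_2=G_0\times\langle m\rangle$, where
$G_0$ fixes the axis pointwise. As a subgroup of $O(2)$, the group $G_0$ is
cyclic or dihedral.

Any cycle is then homologous to $z_0+k[m]$, with $z_0$ a chain of $G_0$.
The boundary of $z_0$ is perpendicular to the axis, while $mk-k$ lies along
it. Their sum is zero, so each is zero. Thus $z_0$ and $k[m]$ are
separately cycles, and $\theta^\omega$ vanishes on both by the cases
already treated. This finishes the proof of (C), and it shows that the
dimension in \S\ref{Q8} is the smallest possible.

\subsection{Point Groups That Admit Exceptions}
To finish (D), suppose that $G_2$ is neither cyclic nor dihedral. We need a
lattice on which $G$ acts faithfully and some $\theta^\omega$ is not pure
gauge. We will see that $G$ contains a subgroup $H$ isomorphic to one of
\begin{equation}\label{three}
Q_8,\qquad \Z_4\times\Z_2,\qquad \Z_2\times\Z_2\times\Z_2,
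\end{equation}
and that each such $H$ has a faithful lattice $L_0$, an invariant form
$\omega_0$, and a cycle $z$ with $\theta^{\omega_0}(z)=\frac12$.

Assuming these facts, let $L=\bigoplus_{g\in G/H}gL_0$ be the induced
lattice, on which $G$ acts faithfully. Let $\omega$ be the orthogonal sum
of the translates of $\omega_0$. Then $z$ is a cycle for $G$ and $L$, and
\eqref{area} still gives $\theta^\omega(z)=\frac12$. The space group with
phase function $\theta^\omega$ is non-symmorphic, and it has a single band
by \S\ref{construct}.

For the first fact, suppose that $G_2$ contains none of the groups
\eqref{three}. Its Abelian subgroups are then cyclic or $\Z_2\times\Z_2$. A
maximal Abelian normal subgroup $A$ is its own centralizer
\cite[\S5.3]{Gor}, so $G_2/A$ embeds in $\operatorname{Aut}A$. If
$A=\Z_2\times\Z_2$, then $G_2$ is $A$ or the dihedral group of order eight.

If $A$ is cyclic, take any $x\notin A$ with $x^2\in A$. A non-Abelian
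$2$-group with a cyclic subgroup of index two is dihedral, generalized
quaternion, semidihedral, or modular of order at least sixteen
\cite[\S5.4]{Gor}. The second and third types contain $Q_8$, and the fourth
contains $\Z_4\times\Z_2$. So $\langle A,x\rangle$ is dihedral, and $x$
inverts $A$. Inversion is thus the only possible involution in $G_2/A$. It
is not a square in $\operatorname{Aut}A$, because $-1$ is not a square
modulo four. Hence $G_2/A$ has order at most two, and $G_2$ is cyclic or
dihedral, contrary to our assumption.

For the second fact, \S\ref{Q8} takes care of $Q_8$. For $\Z_4\times\Z_2$,
let the generators act on $\C^3$ by $f=\operatorname{diag}(i,i,1)$ and
$s=\operatorname{diag}(-1,1,1)$, and put
\[
\omega_0(x,y)=\tfrac12\operatorname{Im}\sum_j\bar x_jy_j,\qquad
k=(1+i,\,0,\,1),\qquad l=(1,\,1,\,i).
\]
Let $L_0$ be generated by $k$, $l$, $fl$, and $2\Z[i]^3$. It is stable,
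because $s$ and $f^2$ act trivially on $\Z[i]^3$ modulo two and
\[
fk-k=sl-l=(-2,0,0).
\]
The form is integral on $L_0$, since $\omega_0(k,l)=0$ and
$\omega_0(k,fl)=\omega_0(l,fl)=1$. The last display also shows that
$z=k[f]-l[s]$ is a cycle. By \eqref{area} and \eqref{invol},
\[
\theta^{\omega_0}(z)=\tfrac12\omega_0(k,fk)=\tfrac12 .
\]

Finally, let $s_1,s_2,s_3$ generate $\Z_2\times\Z_2\times\Z_2$. Take one
plane $\R^2$ for each non-empty subset $I\subset\{1,2,3\}$, and let $s_i$
act on it by $-1$ if $i\in I$ and by $+1$ otherwise. On the sum of the
seven planes, put
\[
\omega_0(x,y)=\tfrac14\sum_I\det(x^I,y^I).
\]
Table~1 defines three vectors $k_1,k_2,k_3$, whose orbits generate a
faithful lattice $L_0$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|ccccccc|}
\hline
$I$ & $\{1\}$ & $\{2\}$ & $\{3\}$ & $\{1,2\}$ & $\{2,3\}$ & $\{1,3\}$ & $\{1,2,3\}$\\
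\hline
$k_1^I$ & $0$ & $v$ & $u$ & $-u$ & $v$ & $u$ & $u$\\
$k_2^I$ & $u$ & $0$ & $v$ & $u$ & $-u$ & $v$ & $v$\\
$k_3^I$ & $v$ & $u$ & $0$ & $v$ & $u$ & $-u$ & $-u-v$\\
\hline
\end{tabular}
\medskip
\caption{Components of the three generating vectors, with $u=(1,0)$ and
$v=(0,1)$.}
\end{table}

Let $(i,j,m)$ be a cyclic permutation of $(1,2,3)$. The table shows that
$\det(k_i^I,k_j^I)$ is $1$ if $m\in I$ and $0$ otherwise. For a group
element $g$, let $\varepsilon_i$ be $-1$ if $s_i$ occurs in $g$ and $+1$ if
not. Then
\[
\omega_0(gk_i,k_j)=\tfrac14\varepsilon_m(1+\varepsilon_i)(1+\varepsilon_j),
\qquad \omega_0(gk_i,k_i)=0,
\]
so $\omega_0$ is integral on $L_0$.

The vector $c_i=s_ik_i-k_i$ has component $-2k_i^I$ if $i\in I$ and zero
otherwise. In each column of the table $\sum_{i\in I}k_i^I=0$, so
$c_1+c_2+c_3=0$ and $z=\sum_ik_i[s_i]$ is a cycle. By \eqref{area} and
\eqref{invol},
\[
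\theta^{\omega_0}(z)=\tfrac12\omega_0(c_1,c_2)
=\tfrac12\sum_{I\supset\{1,2\}}\det(k_1^I,k_2^I)=\tfrac12 .
\]
This completes the proof of (D).

\subsection{Can One Manifold Carry All the Homology?}
The last section of \cite{RHF} asks whether, for every $G$ and $L$, there
are a manifold $M$ and a coefficient group $C$ with
\begin{equation}\label{manifold}
H_m(G,L)\cong H_m(M,C)\qquad\text{for all }m\ge0 .
\end{equation}
The answer follows quickly from a theorem of Benson, Carlson, and Robinson
\cite[Thm.~1.1]{BCR}: for each finite $G$ there is a number $\ell$ such
that, if the Tate cohomology of a $G$-module vanishes in $\ell$ consecutive
degrees, then it vanishes in all degrees.

For $m\ge1$, the group $H_m(G,L)$ is the Tate cohomology in degree $-m-1$.
If $M$ has finite dimension, \eqref{manifold} makes it vanish for all large
$m$, and therefore for all $m\ge1$. Conversely, when these groups vanish,
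we may take $M$ to be a point and $C=H_0(G,L)$. This settles exactly when a
finite-dimensional $M$ exists. In particular, none exists for any $G$ and
$L$ that admit a non-symmorphic space group.

Allowing arbitrary spaces does not give a positive answer in general. Let
$G=S_3$ permute the coordinates of the hexagonal lattice
$L=\{k\in\Z^3:k_1+k_2+k_3=0\}$. Each of the six shortest vectors has the
form $gk-k$, so $H_0(G,L)=0$. Then \eqref{manifold} forces $M$ to be empty
or $C$ to be zero. However, the sequence $0\to L\to\Z^3\to\Z\to0$ and
Shapiro's lemma give an exact sequence
\[
H_3(\Z_2,\Z)\longrightarrow H_3(S_3,\Z)\longrightarrow H_2(G,L).
\]
The first two groups are $\Z_2$ and $\Z_6$, so $H_2(G,L)\ne0$.

The space on which the first homology does act physically is the Brillouin
torus, where each invariant imposes the condition (A) on every isolated
group of bands. That condition decides whether one band can stand alone,
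and which primes divide all band numbers. It does not always give the exact
minimum: $P2_12_12_1$ has $N=2$, while the insulators of \cite{WPZV} need
four bands per spin. We have also left aside interacting systems, and the
spectral gaps of quasiperiodic Hamiltonians in physical space rather than
superspace.

\end{document}
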